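\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ud}{\mathbf{d}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uth}{{\boldsymbol{\theta}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dist}{dist}
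\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Wirsing's conjecture for almost every lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Wirsing and Schmidt predicts that every transcendental real number is approximated with exponent $n+1$ by roots of integer polynomials of degree at most $n$. It is open for $n\ge3$. We prove that it holds in every degree, and at every real number, when the integer polynomials are replaced by almost any lattice of real polynomials. If only polynomials with real roots are admitted then, for $n\ge 3$ and almost every lattice, it fails on a set of Hausdorff dimension $1/(n+1)$. Both facts are governed by the size of the set of exceptions to Dirichlet's theorem under a constraint. For the constraint of Davenport and Schmidt, we show that this set has codimension larger than one. For angular constraints, we show that its codimension is $n/(n+1)$. In particular, the counterexamples to Schmidt's conjecture on linear forms in positive integers form a set of dimension $4/3$.
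\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an integer $n\ge2$ and put $N=n+1$. For each non-zero $\uu\in\bR^N$, the box principle yields a constant $c$ and infinitely many $\ux\in\bZ^N$ such that
\[
 |\ux\cdot\uu|\le c\norm{\ux}^{-n},
\]
the norm being Euclidean. Identify $\bR^N$ with the space $\bR[T]_{\le n}$ of real polynomials of degree at most $n$. For $\uu=(1,\xi,\dots,\xi^n)$, the solutions are integer polynomials $P$ which are small at $\xi$. Those of large norm that keep a fixed angle away from the hyperplane $P'(\xi)=0$ have a real root $\alpha$ with
\begin{equation}
\label{eq:W}
 |\xi-\alpha|\le c'\norm{P}^{-n-1}.
\end{equation}
The box principle says nothing about that angle, and this is the difficulty behind one of the main open problems of Diophantine approximation. Wirsing \cite{Wi} asked in 1961 whether, for every transcendental $\xi$, inequality \eqref{eq:W} has infinitely many solutions once $n+1$ is replaced by any smaller number. Schmidt \cite[Chapter VIII]{Sc80} conjectured that this holds for $n+1$ itself. Davenport and Schmidt \cite{DS67} proved it for $n=2$. For large $n$, the best published result, due to Po\"els \cite{Po} after work of Badziahin and Schleischitz \cite{BS}, reaches every exponent below $1+n/(2-\log2)$.

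For a general point $\uu$, the angle cannot be prescribed without a loss in the exponent. Schmidt \cite{Sc76,Sc83} expected no such loss for linear forms in positive integers, but Moshchevitin \cite{Mo} found a counterexample. Roy \cite{Ro14}, and then Champagne and Roy \cite{CR}, determined the exact loss for a narrow cone around a subspace, showing that the exponents of Schmidt \cite{Sc76} and Thurnheer \cite{Th} are optimal. One may thus wonder whether Wirsing's conjecture should be expected to hold at \emph{every} point. Our first result answers this question when $\bZ[T]_{\le n}$ is replaced by a lattice chosen at random. Let $\cX=\SL_N(\bR)/\SL_N(\bZ)$ be the space of lattices of covolume $1$ in $\bR^N$, with its invariant probability measure $\mu$.

\begin{theorem}
\label{thm:main}
For each $n\ge2$, there is a continuous function $c\colon\bR\to(0,\infty)$ such that $\mu$-almost every lattice $\Lambda$ in $\bR[T]_{\le n}$ has the following properties.
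\begin{itemize}
\item[$1)$] For every $\xi\in\bR$, infinitely many $P\in\Lambda$ have a real root $\alpha$ with
\[
 |\xi-\alpha|\le c(\xi)\norm{P}^{-n-1}.
\]
\item[$2)$] Suppose that $n\ge3$. Consider the numbers $\xi\in\bR$ such that, for some $\delta>0$, only finitely many $P\in\Lambda$ have all their roots real and have a root $\alpha$ with $|\xi-\alpha|\le\norm{P}^{-n-1+\delta}$. They form a set of Hausdorff dimension $1/(n+1)$.
\end{itemize}
\end{theorem}

The content of part 1) lies in the order of the quantifiers: the null set of lattices does not depend on $\xi$. The exponent $n+1$ cannot be increased for any lattice, by the Borel--Cantelli lemma. As far as we know, not a single lattice was known to have property 1) in any degree $n\ge3$, even with an arbitrarily small loss in the exponent. We stress that the theorem does not decide the case $\Lambda=\bZ[T]_{\le n}$, which remains open. It is however enough to perturb the terms of degree at most one in the standard basis of that lattice.

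\begin{cor}
\label{cor:affine}
For almost every $(a_2,b_2,\dots,a_n,b_n)\in\bR^{2n-2}$, the lattice spanned by $1$, $T$ and the polynomials $T^j+a_jT+b_j$ with $2\le j\le n$ has the following property. For every $\xi\in\bR$, there is a constant $c'$ such that infinitely many of its elements $P$ have a complex root $\alpha$ satisfying \eqref{eq:W}.
\end{cor}

Part 1) of the theorem is a special case of a statement on zeros of functions of any number of variables. From now on, dimension means Hausdorff dimension, and the codimension of a subset of a manifold is the difference of their dimensions. For an integer $m$ with $1\le m<n$, we set
\begin{equation}
\label{eq:eta}
 \eta=\frac{m(n-m)}{n(n+1)}.
\end{equation}

\begin{theorem}
\label{thm:manifold}
Let $1\le m<n$, let $U$ be an open subset of $\bR^m$, and let $\uf\colon U\to\bR^N$ be a $C^2$ map of the form $\uf(\xi)=(1,\xi,f_{m+1}(\xi),\dots,f_n(\xi))$. Write $P_\ux(\xi)=\ux\cdot\uf(\xi)$. For each $\epsilon>0$, there are a continuous function $c\colon U\to(0,\infty)$, a number $A>1$ and a subset of $\cX$ of codimension at least $\eta-\epsilon$ such that each lattice $\Lambda$ outside this subset has the following property. For every $\xi\in U$ and every $X\ge X_0(\Lambda,\xi)$, there exist $\ux\in\Lambda$ and $\alpha\in U$ with
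\[
 X\le\norm{\ux}\le X^A,\quad P_\ux(\alpha)=0 \et \norm{\xi-\alpha}\le c(\xi)\norm{\ux}^{-n-1}.
\]
\end{theorem}

The opposite conclusions of the two parts of Theorem \ref{thm:main} have a common explanation. A generic curve misses a set of codimension larger than $1$, while it can be expected to meet a set of codimension smaller than $1$. The two constraints fall on different sides of this threshold. To make this precise, call \emph{cone} a non-empty subset of $\bR^N$ which is stable under multiplication by non-zero real numbers. We say that $\uu$ is \emph{deficient} for a cone $\cC$ if, for some $\delta>0$, the inequality
\begin{equation}
\label{eq:def}
 |\ux\cdot\uu|\le\norm{\ux}^{-n+\delta}
\end{equation}
has only finitely many solutions $\ux\in\bZ^N\cap\cC$.

\begin{theorem}
\label{thm:forms}
Let $n\ge2$.
\begin{itemize}
\item[$1)$] Let $1\le m<n$. Consider the linearly independent tuples $(\uu,\ud_1,\dots,\ud_m)$ of points of $\bR^N$ such that, for each $c>0$, only finitely many $\ux\in\bZ^N$ satisfy
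\begin{equation}
\label{eq:DS}
 |\ux\cdot\uu|\le c\norm{\ux}^{-n-1}\max_{1\le i\le m}|\ux\cdot\ud_i|.
\end{equation}
They form a set of codimension at least $m+\eta$ in $\bR^{(m+1)N}$.
\item[$2)$] Let $\cC$ be a cone which is not dense in $\bR^N$ and whose interior meets $(1,\uth)^\perp$ for each $\uth\in\bR^n$. The points $\uth\in\bR^n$ such that $(1,\uth)$ is deficient for $\cC$ form a set of dimension $n^2/(n+1)$, thus of codimension $n/(n+1)$.
\end{itemize}
\end{theorem}

Inequality \eqref{eq:DS} comes from Davenport and Schmidt \cite{DS68}. They proved that it always has infinitely many solutions when $n+1$ is lowered to $m+2$, and that $m+2$ cannot be increased in general. So the set in part 1) is empty for $m=n-1$, but not for smaller $m$. We do not claim that $m+\eta$ is its exact codimension.

Part 2) applies to the cones of \cite{CR}, which consist of the points making a small angle with a given subspace of dimension between $2$ and $n$. Champagne and Roy construct deficient points for these cones, and the theorem tells how many such points there are. For the cone $x_1x_2>0$ in $\bR^3$, it measures the failure of Schmidt's conjecture from \cite{Sc83}.

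\begin{cor}
\label{cor:positive}
Consider the pairs $(\theta_1,\theta_2)\in\bR^2$, with $1,\theta_1,\theta_2$ linearly independent over $\bQ$, such that for some $\rho<2$ the inequality $|x_0+x_1\theta_1+x_2\theta_2|\le\norm{\ux}^{-\rho}$ has only finitely many solutions $\ux\in\bZ^3$ with $x_1,x_2>0$. They form a set of dimension $4/3$.
\end{cor}

The upper bounds in this corollary and in part 2) follow quickly from the dimension of the set of singular points, found by Cheung \cite{Ch} and by Cheung and Chevallier \cite{CC}. For the lower bounds, we apply the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU1,DFSU2} to a system whose shape forces the directions of all good approximations to converge. Along the way, we find that the singular points on almost every linear image of the Veronese curve form a set of dimension $1/(n+1)$. For the curve itself, this dimension is asked for by Bugeaud, Cheung and Chevallier \cite[Problem 4]{BCC} in connection with Wirsing's problem.

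The main new ingredient is a measure estimate for diagonal orbits in $\cX$. It is stated in Section \ref{sec:orbits} and proved in Section \ref{sec:proof}, using lemmas from Section \ref{sec:prelim}. Section \ref{sec:red} derives from it all the positive results above. Section \ref{sec:cones} deals with angular constraints.

\section{Diagonal orbits under a tangency constraint}
\label{sec:orbits}

Until the end of Section \ref{sec:proof}, we fix $m$ with $1\le m<n$, and we put $k=N-m\ge2$. A point of $\bR^N$ is written
\[
 \uv=(v_0,\uv',\uv'')\in\bR\times\bR^m\times\bR^{k-1},
\]
and we set $\bar\uv=\pr(\uv)=(v_0,\uv'')\in\bR^k$. In the applications, $v_0$ is the value of a function at a point and $\uv'$ is its gradient. We denote by $\lambda_1(\Lambda)\le\dots\le\lambda_N(\Lambda)$ the successive minima of a lattice $\Lambda$ for the Euclidean norm. Minkowski's theorem gives $\lambda_1\le\sqrt N$ on $\cX$. For $q\in\bR$ and $\uy=(\uy',\uy'')\in\bR^m\times\bR^{k-1}=\bR^n$, we define elements $a_q$ and $\nu(\uy)$ of $\SL_N(\bR)$ by
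\[
 a_q\uv=e^{-q/N}(e^qv_0,\uv',\uv'')
 \et
 \nu(\uy)\uv=(v_0,\ \uv'+v_0\uy',\ \uv''+v_0\uy'').
\]
They satisfy $a_q\nu(\uy)a_{-q}=\nu(e^{-q}\uy)$.

\begin{definition}
For $K,t\ge1$, we denote by $\cF(K,t)$ the set of lattices $\Lambda\in\cX$ whose non-zero points $\uv$ satisfy
\begin{itemize}
\item[(F1)] $\norm{\uv'}<t\norm{\bar\uv}$ whenever $\norm{\uv}\le K$,
\item[(F2)] $\norm{\uv'}<t|v_0|$ whenever $\norm{\uv}\le K\lambda_1(\Lambda)$.
\end{itemize}
\end{definition}

This is an open subset of $\cX$. Condition (F1) is an angular constraint. Condition (F2) says that the gradient is at most of the size of the value. When \eqref{eq:DS} has only finitely many solutions for each $c$, the associated orbit $(a_q\Lambda)_{q\ge0}$ ends up in each of these sets. The next result shows that this is very unlikely.

\begin{theorem}
\label{thm:measure}
For each $\epsilon>0$, there are constants $K,c_1\ge1$ such that, for each $Q\ge0$, the set
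\[
 \cB_Q=\{\Lambda\in\cX\,;\, a_q\Lambda\in\cF(K,1)\text{ for all }q\in[0,Q]\}
\]
satisfies
\[
 \int_{\cB_Q}\lambda_1(\Lambda)^N\,d\mu(\Lambda)\le c_1e^{-(m+\eta-\epsilon)Q}.
\]
\end{theorem}

The proof uses a function on $\cX$ whose average contracts at each step of a random walk. This method goes back to Eskin, Margulis and Mozes \cite{EMM}. Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} applied it to orbits which stay outside a large compact set, and their argument gives the rate $n/(n+1)$ in place of $m+\eta$. Ours must exceed $m$.

The usual averages are taken over the subgroup expanded by $a_q$. That subgroup leaves $\uv'$ unchanged, so it is ill suited to detect a small gradient. We therefore read the orbit backwards, which the invariance of $\mu$ allows, and we average over the shears $\nu(\uy)$. Then (F2) almost determines $\uy'$ at each step, which accounts for the term $m$. The excess $\eta$ is drawn from (F1) by averaging over $\uy''$.

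\section{Preliminaries}
\label{sec:prelim}

For a linear map $T$ between Euclidean spaces and a subspace $S$ of its domain, we denote by $\Jac(T|S)$ the factor by which $T$ multiplies volumes of dimension $\dim S$ in $S$.

\begin{lemma}
\label{lem:span}
Let $\Lambda\in\cF(K,3)$, and let $S$ be a subspace of $\bR^N$ spanned by points of $\Lambda$ of norm at most $K/(8N)$. Then $\norm{\uw}\le8\norm{\bar\uw}$ for each $\uw\in S$. In particular, $\Jac(\pr|S)\ge8^{-N}$ and $\lambda_{k+1}(\Lambda)>K/(8N)$.
\end{lemma}

\begin{proof}
We may assume that $\norm{\uw}=K/2$. Rounding the coordinates of $\uw$ in a basis of $S$ made of such points, we find $\uv\in\Lambda$ with $\norm{\uv-\uw}\le K/16=\norm{\uw}/8$. As $0<\norm{\uv}\le K$, condition (F1) applies to $\uv$ and yields $\norm{\uw'}\le3\norm{\bar\uw}+\norm{\uw}/2$. Hence $\norm{\uw}\le4\norm{\bar\uw}+\norm{\uw}/2$, which is the first assertion. It implies the bound on the Jacobian and the inequality $\dim S\le k$, whence the last assertion.
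\end{proof}

\begin{lemma}
\label{lem:shear}
If $\norm{\uz}\le1$, then $\nu(\uz)\cF(4K,1)\subseteq\cF(K,3)$.
\end{lemma}

\begin{proof}
For $\uv=\nu(\uz)\uw$, we have $v_0=w_0$, $\norm{\uw}\le2\norm{\uv}$, $\norm{\bar\uw}\le2\norm{\bar\uv}$ and $\norm{\uv'}\le\norm{\uw'}+|v_0|$. Moreover $\lambda_1(\nu(\uz)\Lambda)\le2\lambda_1(\Lambda)$. Both (F1) and (F2) follow.
\end{proof}

For $\tau>0$ and $\uz\in\bR^{k-1}$, define an operator $T_\uz$ on $\bR^k=\bR\times\bR^{k-1}$ by
\[
 T_\uz(w_0,\uw'')=(e^{-\tau}w_0,\ \uw''+w_0\uz).
\]

\begin{lemma}
\label{lem:flag}
Let $V_1\subset\dots\subset V_k=\bR^k$ be subspaces with $\dim V_j=j$. There are an orthonormal basis $(\ue_1,\dots,\ue_{k-1})$ of $\bR^{k-1}$ and real numbers $c_{ij}$ such that, whenever $\norm{\uz}\le1/2$ and $1\le j\le i\le k-1$,
\[
 \Jac(T_\uz|V_j)\ge\frac12\max\{e^{-\tau},\,|\uz\cdot\ue_i-c_{ij}|\}.
\]
\end{lemma}

\begin{proof}
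Identify $\bR^{k-1}$ with $\{0\}\times\bR^{k-1}$. Its intersection with $V_{j+1}$ has dimension at least $j$, so we can choose the orthonormal basis recursively with $\ue_j\in V_{j+1}$. For a given $j$, complete $\ue_1,\dots,\ue_{j-1}$ to an orthonormal basis of $V_j$ with a vector $(w_0,\uw'')$. Since $T_\uz$ fixes each $\ue_i$,
\[
 \Jac(T_\uz|V_j)^2=e^{-2\tau}w_0^2+\sum_{i=j}^{k-1}\big((\uw''+w_0\uz)\cdot\ue_i\big)^2.
\]
If $|w_0|\ge1/2$, we take $c_{ij}=-(\uw''\cdot\ue_i)/w_0$. Otherwise, since $\uw''$ is orthogonal to $\ue_1,\dots,\ue_{j-1}$, the Jacobian is at least $\norm{\uw''}-1/4\ge1/2$, and we take $c_{ij}=0$.
\end{proof}

We also use three facts on Hausdorff dimension, for which we refer to \cite[Chapters 7, 8 and 13]{Ma95}. The last one is Mattila's intersection theorem for similarities \cite{Ma84}.
\begin{itemize}
\item[(H1)] Locally Lipschitz maps do not increase dimension, and $\dim(E\times\bR^j)=\dim E+j$. Hence a submersion pulls back a subset of its image to a set of the same codimension.
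\item[(H2)] If $E\subseteq\bR^j\times\bR$ has dimension at most $j+t$ with $t\ge0$, then its section above almost every point of $\bR^j$ has dimension at most $t$.
\item[(H3)] Let $Y,\Gamma\subset\bR^n$ be compact sets with $\dim Y+\dim\Gamma>n+t$, where $t>0$. For almost every linear similarity $\psi$ of $\bR^n$, the points $\uz\in\bR^n$ with $\dim(Y\cap(\psi(\Gamma)+\uz))\ge t$ form a set of positive measure.
\end{itemize}

\section{Proof of the first part of Theorem \ref{thm:main} and related results}
\label{sec:red}

In this section, we assume Theorem \ref{thm:measure}. Put $d=N^2-1$, and let $B_r$ be the set of $h\in\SL_N(\bR)$ with $\norm{h-I}\le r$ in operator norm. To pass from measure to dimension, we must thicken the exceptional set. This requires care, since an arbitrarily small perturbation may cancel $v_0$ and destroy (F2).

\begin{lemma}
\label{lem:stable}
Let $K\ge1$ and $K_1=2K\sqrt N$. There exists $\delta\in(0,1/10)$, depending only on $K$ and $N$, with the following property. Let $\log(1/\delta)\le Q_0\le Q$, and let $\Lambda\in\cX$ satisfy
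\begin{equation}
\label{eq:bad}
 \norm{\ux'}<\delta e^q|x_0|
 \quad\text{whenever}\quad
 \ux\in\Lambda\setminus\{0\},\ \ q\in[Q_0,Q],\ \ \norm{a_q\ux}\le K_1.
\end{equation}
Put $r=e^{-Q}/10$. Then the elements $h$ of $B_r$ such that $a_qh\Lambda\in\cF(K,1)$ for all $q\in[Q_0,Q]$ make up at least half of its Haar measure.
\end{lemma}

\begin{proof}
Let $Z$ be the set of non-zero $\ux\in\Lambda$ with $\norm{a_Q\ux}\le4K\lambda_1(a_Q\Lambda)$. By a packing argument, it has at most $(8K+1)^N$ elements. For $\ux\neq0$, the function $h\mapsto(h\ux)_0/\norm{\ux}$ is linear on the space of matrices, and its restriction to those of trace zero has norm bounded below in terms of $N$. So, for small $\delta$, the proportion of $B_r$ on which its absolute value is less than $3\delta r$ is $O_N(\delta)$. We fix $\delta$ so small that at least half of the elements $h$ of $B_r$ satisfy
\begin{equation}
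\label{eq:Z}
 |(h\ux)_0|\ge3\delta r\norm{\ux}\quad\text{for each $\ux\in Z$.}
\end{equation}

Take such an $h$, a number $q\in[Q_0,Q]$ and a non-zero $\ux\in\Lambda$. Write $\uv=a_q\ux$ and $\uw=a_qh\ux$. Since $\norm{a_qha_{-q}-I}\le e^qr\le1/10$, we have $\norm{\uw-\uv}\le\norm{\uv}/10$.

If $\norm{\uw}\le K$, then $\norm{\uv}\le K_1$, and \eqref{eq:bad} gives $\norm{\uv'}\le\norm{\uv}/10$. Thus $\norm{\uw'}\le\norm{\uv}/5$ and $\norm{\bar\uw}\ge4\norm{\uv}/5$. This proves (F1).

Suppose now that $\norm{\uw}\le K\lambda_1(a_qh\Lambda)$. Then $\norm{\uv}\le2K\lambda_1(a_q\Lambda)\le K_1$. As $\delta e^q\ge1$, hypothesis \eqref{eq:bad} gives
\[
 \norm{(h\ux)'}\le\norm{\ux'}+r\norm{\ux}<\delta e^q\big(|x_0|+r\norm{\ux}\big).
\]
So (F2) follows if we show that $|(h\ux)_0|\ge\delta(|x_0|+r\norm{\ux})$. When $|x_0|\ge2r\norm{\ux}$, this is clear because $|(h\ux)_0|\ge|x_0|-r\norm{\ux}$. When $|x_0|<2r\norm{\ux}$, we use the fact that $e^{q/N}\norm{a_q\uz}$ is a non-decreasing function of $q$ for each $\uz$. It gives
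\[
 e^{Q/N}\norm{a_Q\ux}\le2\norm{\ux}\le2e^{q/N}\norm{\uv}
 \le4Ke^{q/N}\lambda_1(a_q\Lambda)\le4Ke^{Q/N}\lambda_1(a_Q\Lambda).
\]
Then $\ux\in Z$, and we conclude by \eqref{eq:Z}.
\end{proof}

\begin{proposition}
\label{prop:dim}
For each $\epsilon\in(0,1)$, there are constants $C,A>1$ and a set $\cE\subset\cX$ of codimension at least $m+\eta-\epsilon$ with the following property. If $\Lambda\in\cX\setminus\cE$ and $X$ is large enough, some $\uv\in\Lambda$ satisfies
\[
 X\le\norm{\uv}\le X^A \et |v_0|\le C\norm{\uv'}\,\norm{\uv}^{-N}.
\]
\end{proposition}

\begin{proof}
Let $K$ be given by Theorem \ref{thm:measure} for $\epsilon/2$, let $K_1$ and $\delta$ be as in Lemma \ref{lem:stable}, and put $B=2N/\epsilon$. For each integer $l\ge\log(1/\delta)$, let $\cE_l$ be the set of lattices satisfying \eqref{eq:bad} with $Q_0=l$ and $Q=Bl$. Let $\cE$ consist of the lattices that lie in infinitely many $\cE_l$.

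Fix a compact subset $\Omega$ of $\SL_N(\bR)$. The implied constants below may depend on $\Omega$ and $\epsilon$, but not on $l$. Put $r=e^{-Bl}/10$, and choose a maximal family $g_1,\dots,g_M$ in $\Omega$ such that $g_i\bZ^N\in\cE_l$ and the sets $B_rg_i$ are pairwise disjoint. Every $g\in\Omega$ with $g\bZ^N\in\cE_l$ is within distance $O(r)$ of some $g_i$. Consider the lattices $hg_i\bZ^N$, where $h$ runs through the elements provided by Lemma \ref{lem:stable} for $g_i\bZ^N$. They form a set of measure $\gg Mr^d$, because the projection to $\cX$ has bounded multiplicity on compact sets. The image of this set under $a_l$ has the same measure, is contained in $\cB_{(B-1)l}$, and consists of lattices with $\lambda_1\gg e^{-l/N}$. Theorem \ref{thm:measure} therefore gives
\[
 Mr^d\ll e^l\,e^{-(m+\eta-\epsilon/2)(B-1)l}\ll r^{m+\eta-\epsilon},
\]
since $B\epsilon/2=N\ge m+\eta+1$. Summing over $l$, we conclude that $\dim\cE\le d-(m+\eta-\epsilon)$.

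Let $\Lambda\notin\cE$, let $X$ be large and let $l=\lceil N\log X\rceil$. As $\Lambda\notin\cE_l$, there are $q\in[l,Bl]$ and a non-zero $\uv\in\Lambda$ with $\norm{\uv}\le K_1e^{q/N}$ and $\delta e^q|v_0|\le\norm{\uv'}$. Replacing $\uv$ by a multiple, we may further assume that $\norm{\uv}\ge K_1e^{q/N}/2$. Then $\uv$ has the required properties with $C=K_1^N/\delta$ and $A=2B$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:forms}, part 1)}
Since $m+1<N$, the map which sends $g\in\SL_N(\bR)$ to its first $m+1$ rows is a submersion onto the set of linearly independent $(m+1)$-tuples. If these rows form one of the tuples under consideration, then $g\bZ^N$ lies in the set $\cE$ of Proposition \ref{prop:dim}, whatever the choice of $\epsilon$. We conclude by (H1). \qed

\subsection*{Proof of Corollary \ref{cor:affine}}
Let $\uu\in\bR^N$ consist of the values at $\xi$ of the given basis, and let $\ud$ consist of the values of their derivatives. The map
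\[
 (\xi,a_2,b_2,\dots,a_n,b_n,t_1,t_2,t_3)\longmapsto(t_1\uu,\ t_2\ud+t_3\uu)\qquad(t_1t_2\neq0)
\]
is a diffeomorphism onto an open subset of $\bR^{2N}$. Whether the image belongs to the set in part 1) of Theorem \ref{thm:forms}, with $m=1$, does not depend on $t_1,t_2,t_3$. By (H1), the points $(\xi,a_2,\dots,b_n)$ for which it does form a set of dimension at most $2n-2-\eta$. Its projection to $\bR^{2n-2}$ has measure zero. Outside of this projection, each $\xi$ admits a constant $c$ and infinitely many $P$ in the lattice with $|P(\xi)|\le c\norm{P}^{-N}|P'(\xi)|$. Either $P(\xi)=0$, or the formula $P'(\xi)/P(\xi)=\sum_\alpha(\xi-\alpha)^{-1}$ provides a root within distance $nc\norm{P}^{-N}$ of $\xi$. \qed

\medskip

To produce real zeros, we must also rule out extremely small gradients.

\begin{lemma}
\label{lem:disc}
In the notation of Theorem \ref{thm:manifold}, let $\cE'$ be the set of $\Lambda\in\cX$ for which there exist $\xi\in U$, $c>0$ and infinitely many $\ux\in\Lambda$ with
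\begin{equation}
\label{eq:disc}
 |P_\ux(\xi)|\le c\norm{\ux}^{1-2N}\et\norm{\nabla P_\ux(\xi)}\le c\norm{\ux}^{1-N}.
\end{equation}
Then $\cE'$ has codimension at least $1/2$.
\end{lemma}

\begin{proof}
We may fix $c$, restrict $\xi$ to a closed cube in $U$, and write $\Lambda=g\bZ^N$ with $g$ in a fixed compact set. Let $\uz\in\bZ^N$ be non-zero, and put $r=\norm{\uz}^{-2N}$ and $\uw=\uz/\norm{\uz}$. If $\ux=g\uz$ satisfies \eqref{eq:disc}, then
\[
 |P_{g\uw}(\xi)|\ll r\et\norm{\nabla P_{g\uw}(\xi)}\ll r^{1/2}.
\]
By Taylor's formula, these estimates persist when $g$ is moved by at most $r$ and $\xi$ is replaced by the nearest point of a grid of mesh $r^{1/2}$ in the cube. For each of the $O(r^{-m/2})$ grid points, they confine $g\uw$ to a set of volume $O(r^{1+m/2})$, and so they confine $g$ to a set of Haar measure $O(r^{1+m/2})$. Thus the matrices $g$ attached to $\uz$ have an $r$-neighbourhood of measure $O(r)$, and can be covered by $O(r^{1-d})$ balls of radius $r$. The series $\sum_\uz\norm{\uz}^{-2N(s+1-d)}$ converges for $s>d-1/2$, which proves the lemma.
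\end{proof}

\subsection*{Proof of Theorem \ref{thm:manifold}}
We may assume that $\epsilon<1$. For $\xi\in U$, the map
\[
 J_\xi\,\ux=(P_\ux(\xi),\nabla P_\ux(\xi),\ux'')
\]
is a unipotent element of $\SL_N(\bR)$, and it is a $C^1$ function of $\xi$. Let $C$, $A$ and $\cE$ be as in Proposition \ref{prop:dim}. By (H1), the set $\cE''=\bigcup_{\xi\in U}J_\xi^{-1}\cE$ has dimension at most $m+\dim\cE$. As $\eta<1/2$, the union $\cE'\cup\cE''$ has codimension at least $\eta-\epsilon$.

Let $\Lambda$ lie outside of this union, let $\xi\in U$, and set $c(\xi)=2C\norm{J_\xi^{-1}}^N$. Since $J_\xi\Lambda\notin\cE$, the proposition applied with $X^2$ in place of $X$ provides, for each large $X$, a point $\ux\in\Lambda$ with $X\le\norm{\ux}\le X^{3A}$ and
\[
 |P_\ux(\xi)|\le\frac t2\norm{\nabla P_\ux(\xi)},\quad\text{where}\quad t=c(\xi)\norm{\ux}^{-N}.
\]
If the gradient is zero, we take $\alpha=\xi$. Otherwise, for the unit vector $\ue$ in its direction,
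\[
 P_\ux(\xi\pm t\ue)=P_\ux(\xi)\pm t\norm{\nabla P_\ux(\xi)}+O(t^2\norm{\ux}).
\]
Hence $P_\ux$ vanishes between these two points unless $\norm{\nabla P_\ux(\xi)}\ll t\norm{\ux}$. The latter estimate implies \eqref{eq:disc} with a constant independent of $X$. Since $\Lambda\notin\cE'$, it fails for all large $X$. \qed

\subsection*{Proof of Theorem \ref{thm:main}, part 1)}
Apply Theorem \ref{thm:manifold} with $m=1$, $U=\bR$, $\uf(\xi)=(1,\xi,\dots,\xi^n)$ and $\epsilon=\eta/2$. \qed

\section{Proof of Theorem \ref{thm:measure}}
\label{sec:proof}

Let $\tau\ge N$ be a parameter, to be chosen large at the end. Implied constants in this section depend only on $N$, unless a subscript indicates otherwise. We put
\[
 R=\tau^3,\quad K_0=32Ne^{2R+\tau},\quad \cF=\cF(K_0,3)\et\beta=N\eta=\frac{m(k-1)}{n}.
\]
For $\up=(p_1,\dots,p_k)\in\bR^k$, consider the smoothed maximum
\[
 M(\up)=\tau^2\log\sum_{j=1}^k\exp(p_j/\tau^2),
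\]
which lies between $\max p_j$ and $\max p_j+\tau^2\log k$. Let $\chi\colon\bR\to\bR$ be the $C^1$ function such that $\chi(t)=t$ for $t\le R$, whose derivative decreases linearly from $1$ to $0$ on $[R,2R]$ and vanishes afterwards. Define
\[
 \Psi(\up)=\beta\Big(M(-\up)+\frac Nm\chi(M(\up))\Big),
\]
and, for $\Lambda\in\cX$,
\[
 F(\Lambda)=\exp\Psi\big(\log\lambda_1(\Lambda),\dots,\log\lambda_k(\Lambda)\big).
\]
The gradient of $M$ is bounded and its second derivatives are $O(\tau^{-2})$. So $\nabla\Psi$ is Lipschitz with constant $O(\tau^{-2})$. For the logarithms $p_j$ of the minima, we have $p_1\le\chi(M(\up))\le2R$. Since $\beta\le m$ and $\lambda_1\le\sqrt N$, it follows that
\begin{equation}
\label{eq:F}
 \lambda_1(\Lambda)^N\ll F(\Lambda)\ll_\tau\lambda_1(\Lambda)^{-\beta}.
\end{equation}
Siegel's mean value theorem \cite{Si} gives $\mu\{\lambda_1\le r\}\ll r^N$. As $\beta<N$, the function $F$ is integrable.

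\begin{proposition}
\label{prop:step}
Let $\Lambda\in\cF$. Write $\Lambda_\uy=a_{-\tau}\nu(\uy)\Lambda$, and let $Y$ be the set of $\uy\in\bR^n$ with $\norm{\uy}\le1/2$ and $\Lambda_\uy\in\cF$. Then
\[
 \int_YF(\Lambda_\uy)\,d\uy\ll\tau^{k-1}e^{-(m+\eta)\tau}F(\Lambda).
\]
\end{proposition}

\begin{proof}
Choose linearly independent points $\uv_1,\dots,\uv_N$ of $\Lambda$ which realize its minima. Put $p_j=\log\norm{\uv_j}$ and $\up=(p_1,\dots,p_k)$, and let $S_j$ be the span of $\uv_1,\dots,\uv_j$. For $\uy\in Y$, the operator $b=e^{-\tau/N}a_{-\tau}\nu(\uy)$ satisfies
\begin{equation}
\label{eq:b}
 \tfrac12e^{-\tau}\norm{\uv}\le\norm{b\uv}\le2\norm{\uv}\quad(\uv\in\bR^N)
 \et
 \pr\circ\,b=T_{\uy''}\circ\pr.
\end{equation}
We set
\[
 d_j=p_j-\log\lambda_j(b\Lambda)\et D_j=d_1+\dots+d_j.
\]
Then $-\log2\le d_j\le\tau+\log2$, and $\log\lambda_j(\Lambda_\uy)=p_j+\tau/N-d_j$.

\smallskip
\textbf{Step 1. The position of $\uy'$.} Write $\uv_1=(v_0,\uv',\uv'')$. By \eqref{eq:b}, we have $\norm{b\uv_1}\le4e^\tau\lambda_1(b\Lambda)$. So (F2) applies to the image of $\uv_1$ in $\Lambda_\uy$ and gives
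\[
 \norm{\uv'+v_0\uy'}<3e^{-\tau}|v_0|.
\]
Hence $v_0\ne0$, and $\uy'$ lies in a ball of $\bR^m$ of radius $3e^{-\tau}$ which depends only on $\Lambda$.

\smallskip
\textbf{Step 2. Estimates for $D_j$.} Suppose that $p_{j+1}-p_j>\tau+\log4$. Each point of $\Lambda$ outside $S_j$ has norm at least $e^{p_{j+1}}$. By \eqref{eq:b}, its image under $b$ is longer than $b\uv_1,\dots,b\uv_j$. So the first $j$ minima of $b\Lambda$ are those of $b(\Lambda\cap S_j)$, and Minkowski's second theorem gives
\begin{equation}
\label{eq:DJ}
 e^{-D_j}\asymp\Jac(b|S_j).
\end{equation}
Define
\[
 J=\{j\,;\ 1\le j<k,\ \ p_j\le2R,\ \ p_{j+1}-p_j>\tau+\log4\}.
\]
Since $K_0/(8N)=4e^{2R+\tau}$, Lemma \ref{lem:span} applies to $S_j$ whenever $p_j\le2R$. Thus the spaces $\pr(S_j)$ with $j\in J$ have dimension $j$ and belong to a complete flag of $\bR^k$. For these $j$,
\[
 \Jac(b|S_j)\ge\Jac(\pr\circ\,b|S_j)\gg\Jac(T_{\uy''}|\pr(S_j)).
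\]
Apply Lemma \ref{lem:flag} to that flag, which does not depend on $\uy$. For $0\le i<k$, let $E_i$ be the largest of $0$ and of the numbers $D_j$ with $j\in J$ and $j\le i$. By \eqref{eq:DJ}, we obtain for $1\le i<k$
\begin{equation}
\label{eq:E}
 e^{E_i}\ll\phi_i(\uy''\cdot\ue_i),\quad\text{where}\quad
 \phi_i(t)=1+\sum_{j\le i}\frac1{\max\{e^{-\tau},|t-c_{ij}|\}}.
\end{equation}

We also claim that
\begin{equation}
\label{eq:Dk}
 \tau\le D_k+O(1)\quad\text{if}\quad p_k\le2R.
\end{equation}
Indeed, Lemma \ref{lem:span} then gives $p_{k+1}-p_k>\tau+\log4$, so that \eqref{eq:DJ} holds for $j=k$. Moreover $bS_k$ is spanned by points of $\Lambda_\uy$ of norm at most $K_0/(8N)$. As $\Lambda_\uy\in\cF$, the same lemma yields
\[
 \Jac(b|S_k)\ll\Jac(\pr\circ\,b|S_k)\le\det T_{\uy''}=e^{-\tau}.
\]

\smallskip
\textbf{Step 3. Linearization.} Put $(\pi_1,\dots,\pi_k)=(\nabla M)(-\up)$, $(\sigma_1,\dots,\sigma_k)=(\nabla M)(\up)$ and $\theta=\chi'(M(\up))\in[0,1]$. The first two are probability vectors, proportional to $(e^{-p_j/\tau^2})_j$ and $(e^{p_j/\tau^2})_j$ respectively. Hence $\pi_j$ is non-increasing, $\sigma_j$ is non-decreasing, $\pi_j\le1/j$ and $\sigma_k\ge1/k$. The logarithms of the minima change by $O(\tau)$ from $\Lambda$ to $\Lambda_\uy$, so Taylor's formula gives
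\[
 \log\frac{F(\Lambda_\uy)}{F(\Lambda)}
 =\beta\sum_{j=1}^k\Big(\pi_j-\frac Nm\theta\sigma_j\Big)\Big(d_j-\frac\tau N\Big)+O(1).
\]
The terms containing $\tau$ add up to $-\eta\tau+\beta\theta\tau/m$. If $\theta>0$, then $p_k\le M(\up)<2R$ and \eqref{eq:Dk} applies. In all cases, we get
\begin{equation}
\label{eq:lin}
 \log\frac{F(\Lambda_\uy)}{F(\Lambda)}\le-\eta\tau+\sum_{j=1}^kw_jd_j+O(1),
\end{equation}
where
\[
 w_j=\beta\max\Big\{0,\ \pi_j+\frac\theta m(1-N\sigma_j)\Big\}.
\]
Passing to the positive parts was allowed because the coefficients are bounded and $d_j\ge-\log2$.

\smallskip
\textbf{Step 4. The weights.} The sequence $w_1,\dots,w_k$ is non-increasing. We claim that
\begin{itemize}
\item[a)] $w_j\le k-j$ for $1\le j<k$,
\item[b)] $w_k\ll1/\tau$,
\item[c)] $w_j-w_{j+1}\ll1/\tau$ for $1\le j<k$ with $j\notin J$.
\end{itemize}
For a), the inequalities $j+m\le n$ and $k-1\le j(k-j)$ give
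\[
 w_j\le\beta\Big(\frac1j+\frac1m\Big)=\frac{k-1}{j}\cdot\frac{j+m}{n}\le k-j.
\]
For b), we have $1-N\sigma_k\le-m/k$, thus $w_k\le\beta\max\{0,\pi_k-\theta/k\}$. This vanishes if $\theta=1$. If $\theta<1$, then $M(\up)>R$, so $p_k\ge\tau^3-\tau^2\log k$ and $\pi_k\le\exp((p_1-p_k)/\tau^2)\ll e^{-\tau}$. For c), there are two cases. If $p_j>2R$, then $\theta=0$ and $w_j=\beta\pi_j\ll e^{-\tau}$ in the same way. Otherwise $p_{j+1}-p_j\le\tau+\log4$, and the ratios $\pi_{j+1}/\pi_j$ and $\sigma_{j+1}/\sigma_j$ are $1+O(1/\tau)$.

\smallskip
\textbf{Step 5. Integration.} We sum by parts. As $|D_j|\ll\tau$, properties b) and c) give
\[
 \sum_{j=1}^kw_jd_j=\sum_{j\in J}(w_j-w_{j+1})D_j+O(1)\le\sum_{j=1}^{k-1}(w_j-w_{j+1})E_j+O(1).
\]
Since $0=E_0\le E_1\le\dots\le E_{k-1}$, property a) bounds the last sum by
\[
 \sum_{i=1}^{k-1}w_i(E_i-E_{i-1})\le\sum_{i=1}^{k-1}(k-i)(E_i-E_{i-1})=\sum_{i=1}^{k-1}E_i.
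\]
Together with \eqref{eq:E} and \eqref{eq:lin}, this shows that
\[
 F(\Lambda_\uy)\ll e^{-\eta\tau}F(\Lambda)\prod_{i=1}^{k-1}\phi_i(\uy''\cdot\ue_i)\qquad(\uy\in Y).
\]
The integral of each $\phi_i$ over $[-1/2,1/2]$ is $O(\tau)$. By Step 1, the component $\uy'$ is restricted to a set of volume $O(e^{-m\tau})$. The proposition follows.
\end{proof}

We can now complete the proof of Theorem \ref{thm:measure}. Given $\epsilon>0$, we fix $\tau$ so large that the integral in Proposition \ref{prop:step}, divided by the volume of the ball $\norm{\uy}\le1/2$, is always at most $e^{-(m+\eta-\epsilon)\tau}F(\Lambda)$. We put $K=4K_0$ and $s=\lfloor Q/\tau\rfloor$.

Choose $\Lambda_0$ at random according to $\mu$, choose $\uy_1,\dots,\uy_s$ uniformly in that ball, all independently, and set $\Lambda_i=a_{-\tau}\nu(\uy_i)\Lambda_{i-1}$ for $1\le i\le s$. Let $G$ be the event that $\Lambda_0,\dots,\Lambda_s$ all lie in $\cF$. Integrating successively over $\uy_s,\dots,\uy_1$, we obtain
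\[
 \mathbb{E}\big(\mathbf{1}_G\,F(\Lambda_s)\big)\le e^{-(m+\eta-\epsilon)s\tau}\int_\cX F\,d\mu.
\]
By induction on $l$, we have $a_{l\tau}\Lambda_s=\nu(\uz_l)\Lambda_{s-l}$ for $0\le l\le s$, where $\uz_0=0$ and $\uz_{l+1}=e^{-\tau}\uz_l+\uy_{s-l}$. These points satisfy $\norm{\uz_l}\le1$. So, by Lemma \ref{lem:shear}, the event $\Lambda_s\in\cB_Q$ is contained in $G$. Finally $\Lambda_s$ has distribution $\mu$, because $\mu$ is invariant. Therefore
\[
 \int_{\cB_Q}F\,d\mu\ll_{\tau,\epsilon}e^{-(m+\eta-\epsilon)Q},
\]
and we conclude by the lower bound in \eqref{eq:F}. \qed

\section{Exceptions under angular constraints}
\label{sec:cones}

For a non-zero $\uu\in\bR^N$ and $q\ge0$, let $\uL_\uu(q)=(L_1(q),\dots,L_N(q))$ consist of the logarithms of the successive minima of $\bZ^N$ for the norm
\[
 |\ux|_q=\max\{\norm{\ux},\,e^q|\ux\cdot\uu|\}.
\]
Their sum is $q+O(1)$. The point $\uu$ is \emph{singular} if $q/N-L_1(q)$ tends to infinity. By \cite{Ch,CC} and Khintchine's transference principle, the singular points form a subset of $\bP^n(\bR)$ of dimension $n^2/N$ (see also \cite[Theorem 1.1]{DFSU1}). We write $\dist(\ux,\uw)$ for the sine of the angle between non-zero points. The next lemma is the classical transference argument of \cite{DS69}.

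\begin{lemma}
\label{lem:nonsing}
Suppose that $\uu$ is not singular. For each unit vector $\uw\in\uu^\perp$ and each $\epsilon>0$, there are a constant $c$ and infinitely many $\ux\in\bZ^N$ with $\dist(\ux,\uw)\le\epsilon$ and $|\ux\cdot\uu|\le c\norm{\ux}^{-n}$.
\end{lemma}

\begin{proof}
For arbitrarily large $q$, we have $L_1(q)\ge q/N-O(1)$ and so $L_N(q)\le q/N+O(1)$. For these $q$ and any $t>0$, some $\ux\in\bZ^N$ satisfies $|\ux-te^{q/N}\uw|_q\le c_2e^{q/N}$, where $c_2$ is independent of $q$ and $t$. It suffices to fix $t$ large enough.
\end{proof}

Following \cite{Ro16}, a \emph{generalized $N$-system} is a continuous piecewise linear map $\uP=(P_1,\dots,P_N)$ on $[0,\infty)$ with the following properties. Its components satisfy $0\le P_1\le\dots\le P_N$ and add up to $q$. On each interval of linearity, some consecutive components coincide and increase while the others are constant. Finally, $P_1+\dots+P_j$ is convex on each interval where $P_j<P_{j+1}$. Let $\iota(q)$ be the smallest index of a component which increases at $q$. For one linear form, the variational principle (\cite[Theorem 2.3]{DFSU1}, proved in \cite{DFSU2}) gives
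\begin{equation}
\label{eq:VP}
 \dim\{\uth\in\bR^n\,;\ \uL_{(1,\uth)}-\uP\text{ is bounded}\}\ \ge\ \liminf_{Q\to\infty}\frac1Q\int_0^Q(N-\iota(q))\,dq.
\end{equation}
The template of those papers is $\uP(q)-(q/N,\dots,q/N)$, viewed as a function of $nq/N$.

This principle gives no information on directions. In \cite{CR}, directions are controlled by an explicit construction of bases. Here we control them through the shape of the system alone. We say that $\uu$ is \emph{focused} on a non-zero point $\uw\in\uu^\perp$ if, for some $\delta>0$, the solutions $\ux\in\bZ^N$ of \eqref{eq:def} satisfy $\dist(\ux,\uw)\to0$ as $\norm{\ux}\to\infty$.

\begin{proposition}
\label{prop:focus}
The points $\uth\in\bR^n$ such that $(1,\uth)$ is focused on some point form a set of dimension at least $n^2/N$.
\end{proposition}

\begin{proof}
Let $\rho>1$, and let $\epsilon>0$ be small in terms of $\rho$. We construct a variant of the systems of \cite[Section 6]{CR}. All components first increase together from $0$ to $1$. Then $P_3=\dots=P_N$ increase to $1+\epsilon$, a value reached at $q_0=N+(n-1)\epsilon$. Five phases follow, in each of which the components not listed are constant.
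\[
\begin{array}{c|c|c|c|c}
\text{phase}&\text{increasing components}&\text{from}&\text{to}&N-\iota(q)\\ \hline
\mathrm A&P_2&1&1+\epsilon&n-1\\
\mathrm B&P_2=\dots=P_N&1+\epsilon&\rho(1-\epsilon)&n-1\\
\mathrm C&P_3=\dots=P_N&\rho(1-\epsilon)&\rho(1+\epsilon)&n-2\\
\mathrm D&P_2&\rho(1-\epsilon)&\rho&n-1\\
\mathrm E&P_1&1&\rho&n
\end{array}
\]
They end at $\rho q_0$ with $\uP(\rho q_0)=\rho\uP(q_0)$. We extend $\uP$ by requiring that $\uP(\rho q)=\rho\uP(q)$ for $q\ge q_0$. The result is a generalized $N$-system. Phase D is the one that will force the directions to converge.

As $\epsilon\to0$, the lengths of phases B and E tend to $n(\rho-1)$ and $\rho-1$, and the other lengths tend to $0$. So the mean of $N-\iota$ over $[q_0,\rho q_0]$ tends to $n^2/N$. The right hand side of \eqref{eq:VP} is at least that mean divided by $\rho$. Since $\rho>1$ is arbitrary, it remains to show that $\uu$ is focused whenever $\uL_\uu-\uP$ is bounded. Below, implied constants may depend on $\uu$ and $\uP$.

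Let $s_0$ and $t_0$ be the starting points of phases D and E. As $\epsilon\to0$, the difference $NP_2(s_0)-s_0$ tends to $\rho-1$, so we may assume that it is positive. Then $P_2(q)>q/N$ throughout phases B, C and D. This persists on $[r_0,t_0]$ for some $r_0$ in the interior of phase A. On $[t_0,\rho r_0]$, we have $P_3=P_N>P_2$, thus $P_3(q)>q/N$. Write $(r_i,s_i,t_i)=\rho^i(r_0,s_0,t_0)$. By compactness and self-similarity, there exists $\delta\in(0,1)$ such that, for all $i\ge0$,
\begin{equation}
\label{eq:margin}
 P_2(q)\ge\frac q{N-2\delta}\ \text{ on }[r_i,t_i],
 \qquad
 P_3(q)\ge\frac q{N-2\delta}\ \text{ on }[t_i,r_{i+1}].
\end{equation}

We recall a standard fact (see \cite[Section 2]{DFSU1}). On an interval where $L_j<L_{j+1}$, the span $S$ of the points which realize the first $j$ minima is constant, by continuity. There, Minkowski's second theorem gives
\begin{equation}
\label{eq:S}
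 L_1(q)+\dots+L_j(q)=\log H(S)+\max\{0,\,q+\log\norm{\uu_S}\}+O(1),
\end{equation}
where $H(S)$ is the covolume of $S\cap\bZ^N$ and $\uu_S$ is the orthogonal projection of $\uu$ on $S$.

Let $i$ be large. We apply this with $j=1$ to the maximal interval around $t_i$ on which $P_1<P_2$, shortened by a constant at both ends so that $L_1<L_2$ on it. We get a line, spanned by an integer point $\ux_i$. In the same way, with $j=2$ and the interval around $s_i$ on which $P_2<P_3$, we get a plane $\Pi_i$. The first interval contains $[r_i,t_i]$ and the second contains $[t_i,r_{i+1}]$. Hence $\Pi_i$ contains $\ux_i$ and $\ux_{i+1}$. On these intervals, $P_1$ and $P_1+P_2$ change slope from $0$ to $1$ at $t_i$ and $s_i$ respectively, and these points are at distance $\gg\rho^i$ from the ends. Comparing with \eqref{eq:S}, we find
\[
 |\ux_i\cdot\uu|\asymp e^{-t_i}\norm{\ux_i}\et\norm{\uu_{\Pi_i}}\asymp e^{-s_i}.
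\]
Let $\uw_i$ span the line $\Pi_i\cap\uu^\perp$. For each non-zero $\ux\in\Pi_i$,
\begin{equation}
\label{eq:angle}
 \dist(\ux,\uw_i)=\frac{|\ux\cdot\uu|}{\norm{\ux}\,\norm{\uu_{\Pi_i}}}\asymp e^{s_i}\frac{|\ux\cdot\uu|}{\norm{\ux}}.
\end{equation}
Thus $\ux_i$ and $\ux_{i+1}$ are both at distance $O(e^{s_i-t_i})$ from $\uw_i$. As $t_i-s_i=\epsilon\rho^{i+1}$, these bounds are summable. So $(\ux_i)$ and $(\uw_i)$ converge in projective space to the class of one and the same point $\uw\in\uu^\perp$.

Finally, let $\ux\in\bZ^N$ be a large solution of \eqref{eq:def}, and put $q=(N-\delta)\log\norm{\ux}$. Then $e^q|\ux\cdot\uu|\le\norm{\ux}$ and $\log|\ux|_q=q/(N-\delta)$. If $q\in[r_i,t_i]$, then \eqref{eq:margin} gives $\log|\ux|_q<L_2(q)$, so $\ux$ is proportional to $\ux_i$. If $q\in[t_i,r_{i+1}]$, it gives $\log|\ux|_q<L_3(q)$, so $\ux\in\Pi_i$ and \eqref{eq:angle} yields $\dist(\ux,\uw_i)\ll e^{s_i-t_i}$. Hence $\uu$ is focused on $\uw$.
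\end{proof}

\begin{cor}
\label{cor:local}
Let $\cC$ be a closed cone, and let $\uth_0\in\bR^n$ with $(1,\uth_0)^\perp\not\subseteq\cC$. In each neighbourhood $O$ of $\uth_0$, the points $\uth$ such that $(1,\uth)$ is deficient for $\cC$ form a set of dimension at least $n^2/N$.
\end{cor}

\begin{proof}
Let $\uu$ be focused on $\uw$. For $\gamma\in\GL_N(\bQ)$, the point ${}^t\gamma^{-1}\uu$ is focused on $\gamma\uw$, as one sees by clearing denominators and decreasing $\delta$. Through these formulas, $\GL_N(\bR)$ acts transitively on the pairs of non-zero orthogonal vectors, and $\GL_N(\bQ)$ is dense in it. So we can choose $\gamma$ such that $\gamma\uw\notin\cC$ and ${}^t\gamma^{-1}\uu$ is proportional to $(1,\uth)$ with $\uth\in O$. Then $(1,\uth)$ is deficient for $\cC$. Thus countably many projective images of the set in question cover all focused points, and Proposition \ref{prop:focus} gives the conclusion.
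\end{proof}

\subsection*{Proof of Theorem \ref{thm:forms}, part 2), and of Corollary \ref{cor:positive}}
By Lemma \ref{lem:nonsing}, each point $(1,\uth)$ which is deficient for $\cC$ is singular. This gives the upper bound. The hyperplanes $(1,\uth)^\perp$ cover a dense subset of $\bR^N$, so one of them is not contained in the closure of $\cC$. Corollary \ref{cor:local}, applied to that closure, gives the lower bound. For Corollary \ref{cor:positive}, we take $n=2$ and the cone $x_1x_2>0$, and we discard the rationally dependent pairs, which lie on countably many lines. \qed

\subsection*{Proof of Theorem \ref{thm:main}, part 2)}
The statement is invariant under scaling, so it suffices to prove it for $\Lambda=g\bZ^N$ with almost every $g\in\GL_N(\bR)$. Put $\uf(\xi)=(1,\xi,\dots,\xi^n)$. The polynomial $P=g\ux$ has value $\ux\cdot{}^tg\uf(\xi)$ at $\xi$. Let $\cR$ be the closed cone formed by $0$ and the polynomials of $\bR[T]_{\le n}$ without non-real roots. Denote by $W(g)$ the set of numbers $\xi$ in the theorem, by $D(g)$ the set of $\xi$ such that ${}^tg\uf(\xi)$ is deficient for $g^{-1}\cR$, and by $\Sigma(g)$ the set of $\xi$ such that ${}^tg\uf(\xi)$ is singular. Then
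\[
 D(g)\subseteq W(g)\subseteq\Sigma(g).
\]
The first inclusion holds because $|P(\xi)|\ll\norm{P}\,|\xi-\alpha|$ for each root $\alpha$ of $P$ near $\xi$. For the second, let $\xi\notin\Sigma(g)$, and apply Lemma \ref{lem:nonsing} with $\uw$ such that $g\uw$ has $n$ distinct real roots, one of them being $\xi$. For small $\epsilon$, it provides infinitely many $P\in\Lambda\cap\cR$ with $|P(\xi)|\ll\norm{P}^{-n}$ and $|P'(\xi)|\gg\norm{P}$. Each has a root within $O(\norm{P}^{-N})$ of $\xi$, so $\xi\notin W(g)$.

The map $(g,\xi)\mapsto[{}^tg\uf(\xi)]\in\bP^n(\bR)$ is a submersion. By (H1), the pairs $(g,\xi)$ with $\xi\in\Sigma(g)$ form a set of codimension $n/N$. By (H2), we have $\dim\Sigma(g)\le1/N$ for almost every $g$.

It remains to show that $\dim D(g)\ge t$ for almost every $g$, for each fixed $t\in(0,1/N)$. We view $\bR^n$ inside $\bP^n(\bR)$ through $\uth\mapsto[1:\uth]$. As $n\ge3$, the polynomial $T(T^2+1)$ lies in $\uf(0)^\perp\setminus\cR$. Choose a closed cone $\cC$ which omits it and an open neighbourhood $\Omega$ of the identity in $\GL_N(\bR)$ such that $g^{-1}\cR\subseteq\cC$ for all $g\in\Omega$. The points of $\bR^n$ which are deficient for $\cC$ form a countable union of compact sets. So, by Corollary \ref{cor:local}, a given ball $O$ around $0$ contains a compact set $Y$ of such points with $\dim Y>n-1+t$.

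Let $\Gamma_g$ be the arc traced by $[{}^tg\uf(\xi)]$ when $\xi$ runs through a fixed compact interval around $0$. We take this interval so short that $\Gamma_h\subset O$ for all $h$ near the identity. Put
\[
 \Omega_t=\{g\in\Omega\,;\ \dim(Y\cap\Gamma_g)\ge t\}.
\]
This is a Borel set, since the Hausdorff contents of $Y\cap\Gamma_g$ are upper semicontinuous in $g$. Its elements satisfy $\dim D(g)\ge t$.

Each affine similarity $\varphi$ of $\bR^n$ has a matrix $g_\varphi$, defined by ${}^tg_\varphi(1,\uth)=(1,\varphi(\uth))$, and $\varphi(\Gamma_h)=\Gamma_{hg_\varphi}$. Let $h$ be near the identity. By (H3), the similarities $\varphi$ with linear part near the identity and with $\dim(Y\cap\varphi(\Gamma_h))\ge t$ form a set of positive measure. Each of them maps a point of $O$ into $O$. If $O$ was chosen small enough, $g_\varphi$ is thus close to the identity, and $hg_\varphi\in\Omega_t$. By Fubini's theorem, there is a single $\varphi$ such that $hg_\varphi\in\Omega_t$ for a set of $h$ of positive measure. Hence $\Omega_t$ has positive measure.

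The set $\Omega_t\GL_N(\bQ)$ has positive measure and is invariant under a dense subgroup of $\GL_N(\bR)$, so its complement has measure zero. Since $D(g\gamma)=D(g)$ for each $\gamma\in\GL_N(\bQ)$, we conclude that $\dim D(g)\ge t$ for almost every $g$. Thus $D(g)$, $W(g)$ and $\Sigma(g)$ all have dimension $1/N$ for almost every $g$. \qed

\end{document}
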